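# A finite-dimensional and stable structure theorem for cubic couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela and Szegedy proved that an infinite sequence of measures on discrete cubes, satisfying three axioms exactly, is described by compact nilspaces. We show that the description of the $n$-th measure needs only the axioms in dimensions at most $n$. We also show that the description is stable. A single measure on $\Omega^{\{0,1\}^n}$ that satisfies four intrinsic conditions up to $\varepsilon$ in total variation is within $C_n\varepsilon$ of a measure coming from an $(n-1)$-step compact nilspace. The constant depends only on $n$. The conditions are necessary, and the linear rate is optimal.

## 1. Introduction

All spaces are standard Borel, and all maps and probability kernels are Borel. We write $[\![n]\!]=\{0,1\}^n$, ordered coordinatewise, with unit vectors $e_k$. A *facet* is a face of codimension one. The law of a random variable is denoted by $\mathcal L$, and $\|\alpha-\beta\|=\sup_B|\alpha(B)-\beta(B)|$.

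### 1.1. Previous results

A *cubic coupling* on $\Omega$ is an infinite sequence of probability measures $\mu_m$ on $\Omega^{[\![m]\!]}$ with the following properties [CS, Definition 3.3, equivalent to Definition 3.1].

1. Each $\mu_m$ is invariant under the automorphisms of the cube, and its facet marginals equal $\mu_{m-1}$.
2. $\mu_1=\mu_0\otimes\mu_0$.
3. Each $\mu_m$, viewed as a coupling of two opposite facets, is *idempotent*: its Markov operator on $L^2(\mu_{m-1})$ is an orthogonal projection.

Let $X$ be a compact nilspace of finite step [ACS]. The Haar measures on its cube sets $C^m(X)$ form a cubic coupling [CS, Proposition 3.6]. Given a kernel $\lambda$ from $X$ to $\Omega$, choose $q\in C^n(X)$ by Haar measure, and then choose the $\omega_v$ independently with laws $\lambda_{q_v}$. Let $M_n(X,\lambda)$ be the law of $(q_v,\omega_v)_{v\in[\![n]\!]}$.

The main theorem of Candela and Szegedy gives the following description of each $\mu_n$.

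**Theorem CS** ([CS, Theorems 1.1 and 4.2]). *Let $(\mu_m)_{m\ge0}$ be a cubic coupling, let $n\ge2$, and let $x$ have law $\mu_n$. There are an $(n-1)$-step compact nilspace $X$, a map $\gamma:\Omega\to X$ and a kernel $\lambda$ such that $(\gamma(x_v),x_v)_v$ has law $M_n(X,\lambda)$.*

Equivalently, $\gamma$ sends $\mu_n$ to Haar measure, and $\mu_n$ is relatively independent over $\gamma$. The hypothesis involves the whole sequence, and the proof for $\mu_n$ uses $\mu_{2n}$, among others.

To my knowledge this remains the strongest structure theorem for abstract cube measures. The closest related results are the following.

- Host and Kra [HK] analysed exact, set-theoretic cube structures given only up to dimension 2 or 3.
- Levi showed that a finite cancellative operation that is almost always associative is close to a group operation; see the introduction of [GL].
- There are stability results for morphisms and small cocycles on a given exact nilspace [ACS, GMV, CS2], and for approximate cocycles on cyclic groups [Man].

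### 1.2. New results

Put
$$\operatorname{dep}(U;V\mid W)=\mathbb E\,\|\mathcal L(U\mid V,W)-\mathcal L(U\mid W)\|.$$
This is the distance from $\mathcal L(U,V,W)$ to the law that has the same $(U,W)$ and $(V,W)$ marginals and makes $U,V$ independent given $W$.

**Definition.** Let $x$ have law $\mu$ on $\Omega^{[\![n]\!]}$. Let $x^0,x^1$ be its restrictions to the facets $v_n=0$ and $v_n=1$. Let $x^2$ be a conditionally independent copy of $x^1$ given $x^0$. We call $\mu$ *$\varepsilon$-cubic* if each of the following is at most $\varepsilon$:

- **(S)** $\|\mathcal L(x\circ\theta)-\mu\|$, for every automorphism $\theta$ of $[\![n]\!]$;
- **(E)** $\operatorname{dep}(x_0;x_{e_n})$;
- **(C)** $\operatorname{dep}(x_S;x_T\mid x_{S\cap T})$, for all down-sets $S,T\subset[\![n]\!]$;
- **(I)** $\|\mathcal L(x^0,x^1,x^2)-\mathcal L(x^1,x^0,x^2)\|$.

**Theorem A.** *For each $n\ge1$ there is a constant $C_n$ with the following property. If $\mu$ is $\varepsilon$-cubic, then there are an $(n-1)$-step compact nilspace $X$, a map $\gamma:\Omega\to X$ and a kernel $\lambda$ such that*
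$$\big\|\mathcal L\big((\gamma(x_v),x_v)_v\big)-M_n(X,\lambda)\big\|\le C_n\varepsilon .$$
*Conversely, if the left side equals $d$ for some $X,\gamma,\lambda$, then $\mu$ is $C_nd$-cubic.*

Thus the failure of the four conditions and the distance to a nilspace model are comparable, uniformly in $\Omega$. In the exact case the original axioms suffice.

**Theorem B.** *Suppose that a finite sequence $\mu_0,\dots,\mu_n$ satisfies axioms 1–3. Then the conclusion of Theorem CS holds for $\mu_n$. In particular, the sequence extends to a cubic coupling.*

Ergodicity can also be removed.

**Corollary C.** *Suppose only that (S), (C) and (I) hold up to $\varepsilon$. Then there is a map $\delta$ on $\Omega$ such that the laws $\mathcal L(x\mid\delta(x_0)=t)$ satisfy the conclusion of Theorem A with errors of average $O_n(\varepsilon)$.*

Section 7 shows that no idempotence axiom can be omitted from Theorem B, and that (C) cannot be omitted from Theorem A.

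The proof of Theorem A is an induction on $n$. Resampling one edge of the cube produces an approximate group and an approximate cocycle, and we correct both. We then extend the corrected measure to all dimensions and apply Theorem CS to the extension. So Theorem CS is an input, and we do not reprove it. We borrow tricubes and cocycle extensions from [ACS, CS], the group chunk idea from Weil [W], and majority decoding from [BLR].

## 2. Approximate independence and arrays

Implied constants depend only on $n$. We assume, as we may, that $\varepsilon$ is small in terms of $n$. We use the following notation.

- $\alpha\approx\beta$ means $\|\alpha-\beta\|=O(\varepsilon)$. For random measures it refers to the expected distance.
- $U\sim V$ means $\mathcal L(U)\approx\mathcal L(V)$.
- $U\perp V\mid W$ means $\operatorname{dep}(U;V\mid W)=O(\varepsilon)$.
- "w.h.p." means with probability $1-O(\varepsilon)$.

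Each argument uses a number of such statements bounded in terms of $n$. For $\varepsilon=0$ they are all exact.

For kernels $K,K'$ we have
$$\|\alpha\otimes K-\alpha\otimes K'\|=\int\|K_z-K'_z\|\,d\alpha(z),\qquad \|\alpha\otimes K-\alpha'\otimes K\|=\|\alpha-\alpha'\|.$$
These identities, convexity and the triangle inequality give the first two rules below.

**(A1)** We have $\alpha\otimes K\approx\alpha'\otimes K'$ if and only if $\alpha\approx\alpha'$ and $K\approx K'$ on average. Hence a change of law by $O(\varepsilon)$ preserves every relation $\perp$. It changes conditional laws, and laws obtained by adjoining conditionally independent copies, by $O(\varepsilon)$.

**(A2)** We have $U\perp V\mid W$ if and only if $\mathcal L(U\mid V,W)\approx K_W$ for some kernel $K$. The relation is symmetric in $U,V$, and it persists when $U$ is replaced by a function of $(U,W)$. It satisfies the chain rule
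$$U\perp(V,V')\mid W\iff U\perp V\mid W\ \text{ and }\ U\perp V'\mid(V,W).$$
By (A1), $W$ may be replaced by $W'$ if each is w.h.p. a function of the other.

**(A3)** If $U=V$ w.h.p. and $U\perp V\mid W$, then $U$ is w.h.p. a function of $W$.

To prove (A3) we may assume exact conditional independence. Let $f(W)$ be the atom of $\mathcal L(U\mid W)$ of mass greater than $1/2$, or a fixed value if there is none. Since $\mathbb P(U=V\mid W)$ is at most the largest atomic mass,
$$\mathbb P(U\ne f(W)\mid W)\le2\,\mathbb P(U\ne V\mid W).\tag{1}$$

### Markov families

A family $(z_i)$ indexed by a finite poset is *Markov* if $z_S\perp z_T\mid z_{S\cap T}$ for all down-sets $S,T$. Adjoining a variable at a new greatest element preserves this property.

A *network* is a family sampled along a linear extension of the poset, with each $z_i$ drawn from a kernel depending only on $z_{<i}$. Its law does not depend on the linear extension. Listing $S\cap T$, then $S\setminus T$, then $T\setminus S$ shows that a network is exactly Markov. Conversely, adding one element at a time and using (A1) gives the next rule.

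**(A4)** A Markov family is within $O(\varepsilon)$ of the network with kernels $\mathcal L(z_i\mid z_{<i})$. Hence two Markov families with $z_{\le i}\sim z'_{\le i}$ for every maximal $i$ satisfy $z\sim z'$.

### Idempotent pairs

Given a pair $(Z_0,Z_1)$, put $P_z=\mathcal L(Z_1\mid Z_0=z)$. Let $Z_2,Z_3$ be further independent samples from $P_{Z_0}$. Call the pair *idempotent* if $(Z_0,Z_1,Z_2)\sim(Z_1,Z_0,Z_2)$. By (A1), this is equivalent to
$$(Z_0,Z_1)\sim(Z_1,Z_0)\quad\text{and}\quad P_{Z_0}\approx P_{Z_1}.\tag{2}$$
It implies that $(Z_0,\dots,Z_3)$ is exchangeable up to $O(\varepsilon)$.

For $\varepsilon=0$ this agrees with axiom 3. Indeed, (2) gives $P=P^*=P^2$. Conversely, if $P$ is an orthogonal projection, then $\mathbb E|Pf(Z_0)-Pf(Z_1)|^2=0$ for every bounded $f$.

**Lemma 1.** *Let $(z_{i,t})$ be Markov on $D\times\{0,1\}$. If $(z_{\le i,0},z_{\le i,1})$ is idempotent for every maximal $i\in D$, then $(z_{D,0},z_{D,1})$ is idempotent.*

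*Proof.* We may assume that $z$ is a network. Extend it to $D\times\{0,1,2\}$, where $0<1$ and $0<2$, using the same kernels on slices 1 and 2. These two slices are independent and identically distributed given slice 0. The same holds after restriction to any down-set of $D$.

The triples $(z_{i,0},z_{i,1},z_{i,2})$ form a Markov family on $D$, and so do the triples $(z_{i,1},z_{i,0},z_{i,2})$. Apply (A4). ∎

Let $J=\{0,1,2,3\}$. For $b\in J^n$, a *$b$-set* is a subset of $J^n$ that is closed under replacing a coordinate $i_k$ by $b_k$. For example, every product set containing $b$ is a $b$-set.

**Lemma 2.** *If $\mu$ satisfies (S), (C) and (I), there is a random array $(x_i)_{i\in J^n}$ with the following properties.*

1. *Its restriction to $[\![n]\!]$ has law $\approx\mu$.*
2. *Up to $O(\varepsilon)$, its law is invariant under permuting the coordinates, and under permuting $J$ in any one coordinate.*
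3. *$x_S\perp x_T\mid x_{S\cap T}$ for every $b$ and all $b$-sets $S,T$.*
4. *If (E) also holds, then $x_b\perp(x_i:i_k\ne b_k)$ for all $b$ and $k$.*

*Proof.* Order $J$ by putting $0$ below three incomparable elements. The down-set below $i\in J^n$ is naturally a copy of the face below $v\in[\![n]\!]$, where $v$ marks the nonzero coordinates of $i$. Take the network that uses at $i$ the kernel of $\mu$ at $v$.

Property 1 and invariance under coordinate permutations follow from (C), (S) and (A4). Let $Z_0,\dots,Z_3$ be the slices in the last direction. The last three are independent and identically distributed given $Z_0$. The pair $(Z_0,Z_1)$ is idempotent by (I) and Lemma 1. This proves property 2.

Property 3 holds for $b=0$ by construction, and hence for all $b$ by property 2.

For property 4, let $b'$ differ from $b$ only in coordinate $k$. The $b'$-sets $\{b,b'\}$ and $\{i:i_k\ne b_k\}$ meet in $\{b'\}$. Also $x_b\perp x_{b'}$ by (E). Apply property 3 and the chain rule. ∎

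It follows that, for $n\ge2$, **a facet marginal of an $\varepsilon$-cubic measure is $O(\varepsilon)$-cubic**. Conditions (S), (E) and (C) are inherited directly. Condition (I) follows by applying properties 2 and 3 to $\{0\}\times[\![n-2]\!]\times\{0,1,2\}$.

## 3. Two exact results

In this section $\varepsilon=0$. The first proposition adapts the argument of [CS, Theorem 3.8]. We include it to show that no higher dimension is needed.

**Proposition 3.** *If $\mu_0,\dots,\mu_n$ satisfy axioms 1–3, then $\mu_n$ is $0$-cubic.*

*Proof.* Only (C) needs proof. We show by induction on $|H|$ that $x_H$ is Markov for each down-set $H$. If $H$ has a greatest element, remove it and use induction.

Otherwise a nonempty $H$ has two maximal elements, which we may assume differ in the last coordinate. Then
$$H=(H_0\times\{0\})\cup(H_1\times\{0,1\}),\qquad \emptyset\ne H_1\subsetneq H_0 .$$
Both pieces are Markov by induction. By Lemma 1, the pair $(x^0_{H_1},x^1_{H_1})$ is idempotent.

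Let $P$ be the projection defined by $\mu_n$, and let $E$ be conditional expectation onto the coordinates in $H_1$. Then $EPE$ is also a projection. For $f=Ef$ we obtain
$$\|Pf\|_2^2=\langle EPEf,f\rangle=\|EPf\|_2^2 .$$
So $Pf=EPf$, which says that $x^1_{H_1}\perp x^0\mid x^0_{H_1}$. Thus $x_H$ can be sampled by running the network on $H_0\times\{0\}$ and then the network kernels on $H_1\times\{1\}$. It is therefore Markov. ∎

In particular, Haar measure on a nilspace cube set is $0$-cubic.

Call a measure on $\Omega^{[\![n]\!]}$ *deterministic* if its top vertex is almost surely a function $\kappa$ of the other vertices.

**Proposition 4.** *Every deterministic $0$-cubic measure $\mu$ on $\Omega^{[\![n]\!]}$ is the $n$-th term of a cubic coupling.*

*Proof.* It suffices to construct a deterministic $0$-cubic measure in dimension $n+1$ with facet marginals $\mu$, and to iterate.

On $[\![n+1]\!]$ minus its top vertex, take the network whose kernels come from the faces of $\mu$. Each facet $v_k=0$ has law $\mu$. By (A4), the network is invariant under coordinate permutations.

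Fix a direction $k$. Let $z_0,z_1$ be the two facets in that direction, each with its own top vertex removed. By Lemma 1, $(z_0,z_1)$ is idempotent. The top vertex of the lower facet is $\kappa(z_0)$. Put $\xi_k=\kappa(z_1)$. If we place $\xi_k$ at the missing vertex, the two facets in direction $k$ form an idempotent pair with marginals $\mu$.

We claim that $\xi_k=\xi_l$ almost surely. Let $a,b,c$ be the faces on which $(v_k,v_l)$ equals $00,10,01$ respectively. Let $d^\circ$ be the face $11$ without its top vertex, and put $d=(d^\circ,\xi_k)$ and $d'=(d^\circ,\xi_l)$.

The pairs $(a,b)$, $(a,c)$, $(b,d)$ and $(c,d')$ all have law $\mu$. By (2),
$$P_d=P_b=P_a=P_c=P_{d'}.$$
Given $d$, the face $b$ has law $P_d$, and $\xi_k=\kappa(b,d^\circ)$. So $\xi_k$ is the $P_d$-almost sure value of $\kappa(\cdot,d^\circ)$. Likewise, $\xi_l$ is its $P_{d'}$-almost sure value. This proves the claim.

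Place the common value at the top vertex. The resulting law is Markov and deterministic, and it satisfies (E). It is invariant under coordinate permutations, because $\kappa$ is almost surely invariant under them. It is idempotent in every direction, and hence also invariant under reflections. ∎

## 4. Recovering an invariant and a compact group

We use the following form of Doeblin's argument. For a kernel $Q$ from a space to itself, put $\pi_z=\lim_kQ_z^k$ if the limit exists in total variation, and $\pi_z=Q_z$ otherwise. This is a Borel function of $z$.

**(D)** Suppose that $Q_z(C)=1$ and $\|Q_z-Q_{z'}\|\le\frac12$ for all $z,z'$ in a Borel set $C$. Then $\pi_z$ is the same for all $z\in C$, it is concentrated on $C$, and
$$\|\pi_z-Q_z\|\le2\|Q_z-Q_z^2\|.$$

This holds because $Q$ contracts distances between probability measures on $C$ by a factor of $\frac12$.

**Lemma 5.** *If $(Z,Z')$ is idempotent, there is a map $\delta$ such that $\delta(Z)=\delta(Z')$ w.h.p. and $Z\perp Z'\mid\delta(Z)$.*

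*Proof.* Put $d(z,z')=\|P_z-P_{z'}\|$ and $e(z)=\int d(z,z')\,dP_z(z')$. By (2), $\mathbb E\,e(Z)=O(\varepsilon)$. Let $B(z,r)$ denote closed $d$-balls, let $\eta=1/100$, and put
$$N_r=\{z:P_z(B(z,r))\ge1-r\}.$$
By Markov's inequality, $Z\in N_\eta$ w.h.p. If $z\in N_\eta$, then $B(z,\eta)\subset N_{2\eta}$.

Suppose that $z,z'\in N_{2\eta}$ and $d(z,z')\le8\eta$. Then $P_z$ gives mass at least $1-10\eta$ to each of $B(z,2\eta)$ and $B(z',2\eta)$. These balls therefore meet, and $d(z,z')\le4\eta$. Hence $d\le4\eta$ is a Borel equivalence relation on $N_{2\eta}$.

Let $Q_z$ be $P_z$ conditioned on the class of $z$, whenever that class exists and has $P_z$-measure at least $0.9$. Otherwise put $Q_z=P_z$.

Let $C$ be the class of a point $z\in N_\eta$. It contains $B(z,\eta)$, so $P_{z'}(C)\ge1-5\eta$ for all $z'\in C$. Consequently $\|Q_{z'}-Q_{z''}\|\le3d(z',z'')$ on $C$, and (D) applies. Moreover,
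$$\|P_z-Q_z\|\le e(z)/\eta,\qquad\|Q_z-Q_z^2\|\le4e(z).$$
Thus $P_Z\approx\pi_Z$.

Take $\delta(z)=\pi_z$. Rule (A2) gives the conditional independence. W.h.p. $Z\in N_\eta$ and $d(Z,Z')\le\eta$, and then $\delta(Z)=\delta(Z')$. ∎

**Lemma 6.** *Let $(G,m)$ be a probability space with a binary operation $*$ and a unary operation $\iota$. Let $g,h,k$ be independent with law $m$. Suppose that $\iota g\sim g$, that $(g,g*h)\sim(g,h)$, and that w.h.p.*
$$(g*h)*k=g*(h*k),\qquad \iota g*(g*h)=h=g*(\iota g*h),\qquad(g*h)*\iota h=g.$$
*Then there are a compact metrizable group $A$ and a map $\psi:G\to A$ such that:*

- *$\mathcal L(\psi(g))$ is within $O(\varepsilon)$ of Haar measure;*
- *$\psi(g*h)=\psi(g)\psi(h)$ w.h.p.;*
- *$g$ is w.h.p. a function of $\psi(g)$.*

*Proof.* For maps $f,f':G\to G$ put $d(f,f')=m(f\ne f')$ and
$$\Delta(f)=\|f_*m-m\|+\mathbb P\big(f(g*h)\ne f(g)*h\big).$$
Under composition,
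$$\Delta(ff')\le\Delta(f)+2\Delta(f'),\qquad d(f_1f_2,f_1'f_2')\le d(f_1,f_1')+d(f_2,f_2')+\Delta(f_2).\tag{3}$$

Let $\eta=10^{-4}$ and $\mathcal F=\{f:\Delta(f)\le30\eta\}$. If $f,f'\in\mathcal F$ agree at $g$, then they agree at $g*h$, outside an event of probability at most $60\eta$. So $s=d(f,f')$ satisfies $s(1-s)\le60\eta+O(\varepsilon)$. Therefore $s\le\frac12$ implies $s\le130\eta$, and $d\le\frac12$ is an equivalence relation $\equiv$ on $\mathcal F$. Put $A=\mathcal F/{\equiv}$.

*The group law.* Let $L_a(h)=a*h$. Call $a$ *good* if each of
$$\Delta(L_a),\quad\Delta(L_{\iota a}),\quad d(L_aL_{\iota a},\mathrm{id}),\quad d(L_{\iota a}L_a,\mathrm{id}),\quad\mathbb P\big((a*h)*\iota h\ne a\big)$$
is at most $\eta$. By Markov's inequality, $g$ is good w.h.p. For good $a,b$ put $F_{a,b}=L_aL_{\iota b}$, so that $\Delta(F_{a,b})\le3\eta$.

For every $f\in\mathcal F$, Markov's inequality shows that with probability at least $0.9$,
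$$g\text{ and }f(g)\text{ are good},\qquad d(fL_g,L_{f(g)})\le600\eta.\tag{4}$$
In that case $d(f,F_{f(g),g})\le602\eta$, so $f\equiv F_{f(g),g}$.

Every class therefore has a representative with $\Delta\le3\eta$. Multiply classes by composing such representatives. By (3), this is well defined and associative. The class of $\mathrm{id}$ is the identity, and $F_{b,a}$ represents the inverse of $F_{a,b}$. So $A$ is a group.

*The Borel structure.* On pairs $z$ of good points, $F_z\equiv F_{z'}$ is a Borel equivalence relation with quotient $A$. By (4), the law of $(F_z(g),g)$ gives mass at least $0.9$ to the class of $z$. Condition it on that class to obtain $Q_z$. For equivalent pairs, $\|Q_z-Q_{z'}\|\le0.2+130\eta$.

By (D), the map $z\mapsto\pi_z$ is a complete invariant of this relation. Its image is the Borel set of probability measures $p$ satisfying $p\{z:\pi_z=p\}=1$. We identify $A$ with this standard Borel space. Multiplication and inversion have analytic graphs, so they are Borel [K, 14.12].

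Let $\psi(a)$ be the class of $L_a$ for good $a$, and the identity otherwise. This map is Borel for the same reason. Approximate associativity gives $\psi(g*h)=\psi(g)\psi(h)$ w.h.p.

If $a,a'$ are good and $L_a\equiv L_{a'}$, then some $h$ satisfies $a=(a*h)*\iota h=(a'*h)*\iota h=a'$. So $\psi$ is injective on the good points, and has a Borel inverse there [K, 15.2].

*The invariant measure.* Put $m'=\psi_*m$. Represent any $\alpha\in A$ by $f$ with $\Delta(f)\le3\eta$. By (4), $\alpha\psi(g)=\psi(f(g))$ with probability at least $0.9$. Thus $\|\alpha m'-m'\|\le\frac14$ for every $\alpha$.

Apply (D) on all of $A$ to the kernel $\alpha\mapsto\alpha m'$. The convolution powers of $m'$ converge to a left-invariant probability measure $\pi$, and
$$\|\pi-m'\|\le2\|m'-m'*m'\|=O(\varepsilon).$$

By the Mackey–Weil theorem [Mac, Theorem 7.1], a standard Borel group with a nonzero left-invariant $\sigma$-finite measure has a compatible second countable, locally compact group topology. Here Haar measure is finite, so $A$ is compact. ∎

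## 5. Correcting a cocycle

Let $n\ge2$, let $Y$ be a compact nilspace of finite step, and let $A$ be a compact metrizable abelian group. Let $(q_i)_{i\in J^n}$ be the array of Lemma 2 for Haar measure on $C^n(Y)$. It has all four properties exactly. Bold digits denote constant points of $J^n$.

If $i_k\ne j_k$ for every $k$, let $q[i,j]$ be the cube whose $k$-th side runs from $i_k$ to $j_k$. It is Haar distributed.

Let $\rho:C^n(Y)\to A$. Fix a direction, and fix the sides in all other directions. Write $R(r,s)$ for the value of $\rho$ on the cube whose remaining side runs from $r$ to $s$. The *additivity identities* are
$$R(r,s)+R(s,t)=R(r,t)\qquad(r,s,t\in J\text{ distinct}).$$
They imply $R(r,s)=-R(s,r)$ and the tricube identity
$$\rho(q[\mathbf0,\mathbf1])=\sum_{v\in[\![n]\!]}(-1)^{|v|}\rho(q[v,\mathbf2]).\tag{5}$$
The *symmetry identities* are $\rho(p\circ\theta)=\rho(p)$, for $p=q[\mathbf0,\mathbf1]$ and coordinate permutations $\theta$.

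**Proposition 7.** *If $\rho$ is additive and symmetric w.h.p., then it agrees w.h.p. with a function $\rho'$ that is additive and symmetric almost surely.*

*Proof.* Let $\eta=1/(4n2^n)$.

**Step 1: making the error small at every root.** Call $j,j'\in\{1,2,3\}^n$ *adjacent* if they differ in exactly one coordinate $k$. In that case let $\zeta(j,j')$ be the value of $\rho$ on the cube whose $k$-th side runs from $j_k$ to $j'_k$, and whose other sides run from $0$ to $j_l$.

We construct $\beta:C^n(Y)\to A$, equal to $\rho$ w.h.p., such that for all adjacent $j,j'\in\{2,3\}^n$,
$$\mathbb P\big(\beta(q[\mathbf0,j'])-\beta(q[\mathbf0,j])\ne\zeta(j,j')\bigm|q_{\mathbf0}\big)\le\eta\quad\text{a.s.}\tag{6}$$
By Markov's inequality, $\beta=\rho$ works outside a set of roots $q_{\mathbf0}$ of measure $O(\varepsilon)$. We redefine it on cubes with these exceptional roots.

By Lemma 2(4), an additivity identity involving only indices with $i_k\ne0$, for some fixed $k$, is independent of $q_{\mathbf0}$. So for almost every root, all such identities hold with conditional probability $1-O(\varepsilon)$.

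These identities make $\zeta$ additive and antisymmetric along each line of $\{1,2,3\}^n$. Displaying two directions, they also give
$$R(r,s;0,s')-R(r,s;0,r')=R(r,s;r',s')=R(0,s;r',s')-R(0,r;r',s')$$
for nonzero $r\ne s$ and $r'\ne s'$. Thus $\zeta$ sums to zero around coordinate squares. Hence, on this event, $\zeta(j,j')=\Phi(j')-\Phi(j)$ for some function $\Phi$ on $\{1,2,3\}^n$.

Let $U$ be the sum of $\zeta$ along the path from $\mathbf1$ to $\mathbf2$ that changes the coordinates in increasing order. Define $V$ in the same way using decreasing order. Then $\mathbb P(U\ne V\mid q_{\mathbf0})=O(\varepsilon)$.

The variable $U$ depends only on indices in $\{0,1,2\}^n$ in which no 1 precedes a 2. The variable $V$ depends only on those in which no 2 precedes a 1. These two $\mathbf0$-sets meet in $\{0,1\}^n\cup\{0,2\}^n$. Put $c=q[\mathbf0,\mathbf1]$. By Lemma 2(3) and (1), there is a function $F$ with
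$$\mathbb P\big(U\ne F(c,q[\mathbf0,\mathbf2])\bigm|q_{\mathbf0}\big)=O(\varepsilon)\quad\text{a.s.}$$

Interchanging 2 and 3 in any coordinates shows that the same $F$ computes $\Phi(j)-\Phi(\mathbf1)$ for each $j\in\{2,3\}^n$. So with conditional probability $1-O(\varepsilon)$,
$$F(c,q[\mathbf0,j'])-F(c,q[\mathbf0,j])=\zeta(j,j')$$
for all adjacent $j,j'\in\{2,3\}^n$.

Given $q_{\mathbf0}$, the cube $c$ is independent of the array on $\{0,2,3\}^n$. By Fubini's theorem and measurable selection [K, 18.1], we may replace $c$ by a function $c(q_{\mathbf0})$ and keep this bound. Put $\beta(p)=F(c(p_0),p)$ when $p_0$ is exceptional. This proves (6).

**Step 2: majority vote.** Write $p=q[\mathbf0,\mathbf1]$ and
$$B(j)=\sum_{v\in[\![n]\!]}(-1)^{|v|}\beta(q[v,j]),\qquad j\in\{2,3\}^n.$$
The array on $\prod_l\{v_l,2,3\}$ is independent of $p$ given $q_v$. So (6), transported to the root $v$, also holds conditionally on $p$.

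If $j,j'$ are adjacent in direction $k$, the corresponding $\zeta$-term does not depend on $v_k$. These terms cancel in the alternating sum. Hence $\mathbb P(B(j)\ne B(j')\mid p)\le2^n\eta$, and
$$\mathbb P(B(\mathbf2)\ne B(\mathbf3)\mid p)\le\tfrac14 .$$
Given $p$, the variables $B(\mathbf2)$ and $B(\mathbf3)$ are independent and identically distributed. Their law therefore has an atom $\rho'(p)$ of mass at least $\frac34$. By (5), $B(\mathbf2)=\rho(p)$ w.h.p., so $\rho'=\rho$ w.h.p.

Now condition on the array on a box with one side $\{0,1,2\}$ and all other sides $\{0,1\}$. Consider the three cubes of an additivity identity in this box. By Lemma 2(3), for each of them the alternating sum with centre $\mathbf3$ equals $\rho'$ with conditional probability at least $\frac34$.

So all three equalities hold together with positive conditional probability. The three sums satisfy the additivity identity by telescoping. Hence $\rho'$ is additive almost surely.

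**Step 3: symmetry.** Let $z$ be Haar distributed in $C^{n+1}(Y)$, with facets $z^0,z^1$ in the last direction. Put $\Lambda(z)=\rho'(z^0)-\rho'(z^1)$.

For $k\le n$, let $a,b,c,d$ be the faces on which $(v_k,v_{n+1})$ equals $00,10,01,11$. By (C) and (S) for $z$, each of $(a,b,d)$ and $(a,c,d)$ has the law of three parallel faces in the array $q$. Joining faces in direction $k$, additivity gives
$$\rho'(a,b)+\rho'(b,d)=\rho'(a,d)=\rho'(a,c)+\rho'(c,d).$$
So $\Lambda$ is almost surely invariant under each transposition $(k\ \ n{+}1)$. It is therefore invariant under all coordinate permutations.

Fix a permutation $\theta$ of the first $n$ coordinates, and put $\tau(p)=\rho'(p\circ\theta)-\rho'(p)$. Then $\tau$ is additive almost surely, it vanishes w.h.p., and $\tau(z^0)=\tau(z^1)$ almost surely. The vertex $z_0$ is independent of $z^1$, by Lemma 2(4). Hence $\mathbb P(\tau(p)\ne0\mid p_0)=O(\varepsilon)$ almost surely.

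Given $q[\mathbf0,\mathbf1]$, all the terms $\tau(q[v,\mathbf2])$ therefore vanish with positive probability. By (5) for $\tau$, we get $\tau=0$ almost surely. ∎

## 6. Proof of Theorem A

We begin with the converse. The measure $M_n(X,\lambda)$ is $0$-cubic on $X\times\Omega$, because attaching conditionally independent data to the vertices preserves all four conditions. Apply (A1), and note that $u\mapsto(\gamma(u),u)$ is injective.

We prove the direct statement by induction. For $n=1$, take $X$ to be a point and use (S) and (E).

Let $n\ge2$. Apply the induction hypothesis to a facet marginal. We obtain an $(n-2)$-step nilspace $Y$, a map $\gamma:\Omega\to Y$ and a kernel $\lambda$. By (S), they work for every facet.

### Step 1. The lower-order factor

Let $x$ be the array of Lemma 2, and put $y_i=\gamma(x_i)$. Let $q$ be the exact array for $Y$, and draw the $\omega_i$ independently from $\lambda_{q_i}$.

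Both $(y,x)$ and $(q,\omega)$ are Markov. By (A4) and the induction hypothesis, their laws agree up to $O(\varepsilon)$ on the set $D$ of indices having a zero coordinate.

In $Y$, each vertex of an $(n-1)$-cube is determined by the others. Every index outside $D$ is a vertex of such a cube whose other indices lie in $D$. Hence $(y,x_D)\sim(q,\omega_D)$, and in particular $y\sim q$.

From now on $x$ and $y$ denote restrictions to $[\![n]\!]$, unless the array is mentioned. A subscript $\setminus S$ means that the vertices in $S$ are omitted. By (S), for every vertex $v$,
$$(y,x_{\setminus v})\sim(q,\omega_{\setminus v}).\tag{7}$$
Also, for every edge $e$, the whole of $y$ is w.h.p. a function of $x_{\setminus e}$. To see this, complete the two facets transverse to $e$.

### Step 2. Resampling an edge

Let $e=\{0,e_n\}$. Obtain $x'$ from $x$ by redrawing $x_e$ from its conditional law given $x_{\setminus e}$. Write $x_e=(u,w)$ and $x'_e=(u',w')$.

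The pair $(x,x')$ is exchangeable. By Step 1, $\gamma(x')=y$ w.h.p., and
$$\mathcal L(u'\mid x)\approx\lambda_{\gamma(u)},\qquad\mathcal L(w'\mid x)\approx\lambda_{\gamma(w)}.\tag{8}$$

**Claim 1.** $(u',w')\perp x\mid(u,w)$.

For $c=1,2$, let $R^c$ be the array on $(\{0,c\}^{n-1}\setminus\{0\})\times\{0,1\}$. Thus $R^1=x_{\setminus e}$.

Use Lemma 2(3) with base $(c,\dots,c,0)$ and the sets
$$\{0,c\}^{n-1}\times\{0,1\},\qquad(J^{n-1}\setminus\{0\})\times\{0,1\}.$$
It gives
$$\mathcal L(x_e\mid R^1)\approx\mathcal L(x_e\mid R^1,R^2)\approx\mathcal L(x_e\mid R^2).$$
With base $\mathbf0$, Lemma 2(3) gives $R^1\perp R^2\mid x_e$. Averaging over $R^2$ given $(x_e,R^1)$, we see that the random measure $\mathcal L(x_e\mid R^1)$ is within $O(\varepsilon)$, on average, of a function of $x_e$. This random measure is $\mathcal L(u',w'\mid x)$, so (A2) proves the claim.

**Claim 2.** The pair $\big((u,u'),(w,w')\big)$ is idempotent.

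On the box $[\![n-1]\!]\times\{0,1,2\}$, write slice $t$ as $(s_t,R_t)$, where $s_t=x_{(0,\dots,0,t)}$. Apply Lemma 2(3) with base $(1,\dots,1,0)$, and then (A4). Up to $O(\varepsilon)$, the box is sampled as follows:

1. Draw $R_0$, and then draw $R_1,R_2$ independently given $R_0$.
2. Draw $s_0$ from a kernel depending on $R_0$.
3. For $t=1,2$, draw $s_t$ from a kernel depending on $(s_0,R_0,R_t)$.

Let $(s'_t)_t$ be a conditionally independent copy of $(s_t)_t$ given $(R_t)_t$, and put $p_t=(s_t,s'_t)$. The triple $(p_0,p_1,p_2)$ is exchangeable up to $O(\varepsilon)$.

The sampling description shows that slices 0 and 1 reproduce the resampling of $e$, with $p_0=(u,u')$ and $p_1=(w,w')$. It also shows that $p_1\perp p_2\mid(p_0,R_0)$.

By (C), $R_0\perp w\mid u$. Together with Claim 1, this gives $R_0\perp(w,u',w')\mid u$, and hence $R_0\perp p_1\mid p_0$. The chain rule now gives $p_1\perp p_2\mid p_0$. With exchangeability, this proves the claim.

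By Lemma 5 there is a map $\delta$, with values in some space $G$, such that
$$g:=\delta(u,u')=\delta(w,w')\ \text{ w.h.p.},\qquad(u,u')\perp(w,w')\mid g.\tag{9}$$
Let $m=\mathcal L(g)$ and $K_g(u)=\mathcal L(u'\mid u,g)$.

**Claim 3.** Up to $O(\varepsilon)$, the triple $(x,g,x')$ is sampled as follows. Choose $g$ with law $m$, independently of $x$. Then draw $u'$ and $w'$ independently from $K_g(u)$ and $K_g(w)$.

By (E) and (8), $(w,w')\perp u$. So $g\perp u$ by (9). Also $g\perp x\mid u$ by (8), and hence $g\perp x$.

Next, (8) gives $\mathcal L(u'\mid x,g)\approx K_g(u)$. Finally, Claim 1, (9) and $(w,w',g)\sim(u,u',g)$ give, in turn,
$$\mathcal L(w'\mid x,u')\approx\mathcal L(w'\mid u,w,u')\approx\mathcal L(w'\mid w,g)\approx K_g(w).$$
This proves the claim.

By (S), Claim 3 and (9) hold for every edge, with the same $\delta$, $m$ and $K$.

### Step 3. The group

Resample $e$ a second time, obtaining $(u'',w'')$ and $g'=\delta(u',u'')$. By Claim 3 and (E),
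$$(u,u',u'')\perp(w,w',w'')\mid(g,g').$$
Resampling twice has the same law as resampling once, so $\delta(u,u'')=\delta(w,w'')$ w.h.p. By (A3), there is an operation $*$ with $\delta(u,u'')=g*g'$ w.h.p.

Similarly, $\delta(u',u)=\delta(w',w)$ w.h.p. So (9) and (A3) give a map $\iota$ with $\delta(u',u)=\iota g$ w.h.p.

Choose $z\in Y$ by Haar measure, and draw $u_0,\dots,u_3$ independently from $\lambda_z$. Then $\gamma(u_i)=z$ w.h.p., and $(u_0,u_1,u_2)\sim(u,u',u'')$ by (8). Put $g_{ij}=\delta(u_i,u_j)$. For distinct indices, w.h.p.,
$$g_{ik}=g_{ij}*g_{jk},\qquad g_{ji}=\iota g_{ij}.$$

Given all $u_l$ with $l\ne j$, the law of $g_{ij}$ is $\approx m$. Hence $(g_{01},g_{12},g_{23})$ has law $\approx m^{\otimes3}$, and $(g_{01},g_{02})$ has law $\approx m^{\otimes2}$.

These facts give all the hypotheses of Lemma 6. For the identity $g*(\iota g*h)=h$, substitute $(g,h)=(g_{01},g_{02})$. For the others, substitute $(g,h,k)=(g_{01},g_{12},g_{23})$. Let $A$ and $\psi$ be given by that lemma.

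W.h.p. we have $\psi(g_{12})=\psi(g_{01})^{-1}\psi(g_{02})$. Write $u_0=s(z,\xi)$, where $\xi$ is an independent uniform variable. By Fubini's theorem, fix a value of $\xi$ for which this identity still holds w.h.p. Define
$$\varphi(u)=\psi\big(\delta(s(\gamma(u),\xi),u)\big).$$
Then w.h.p.
$$\varphi(u')=\varphi(u)\psi(g),\qquad\varphi(w')=\varphi(w)\psi(g).\tag{10}$$

Put $a_v=\varphi(x_v)$, $\ell=(\gamma,\varphi)$ and $\ell_v=(y_v,a_v)$. By (10) and Claim 3, the law of $\varphi(u')$ given $x$ is $\approx$ Haar. So $\varphi_*\lambda_z\approx$ Haar on average. By (7), up to $O(\varepsilon)$:

> **(H)** Any $2^n-1$ of the $a_v$ are independent Haar variables, independent of $y$.

### Step 4. Relative independence

Claim 3 gives $u'\perp(x,w')\mid(u,g)$. By (10) and Lemma 6, the variables $(u,g)$ and $(u,\ell(u'))$ determine each other w.h.p.

Also $u'\perp u\mid\gamma(u')$, and hence $u'\perp u\mid\ell(u')$. The chain rule gives
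$$u'\perp(x,w')\mid\ell(u').$$
Since $x'$ has the law of $x$, condition (S) yields $x_v\perp x_{\setminus v}\mid\ell_v$ for every $v$.

Put $\lambda'_t=\mathcal L(x_0\mid\ell_0=t)$. Redrawing the vertices one at a time, with their labels kept fixed, gives
$$\mathcal L\big(x\mid(\ell_v)_v\big)\approx\bigotimes_v\lambda'_{\ell_v}.\tag{11}$$

### Step 5. Commutativity and the cube equation

Let $e=\{v,v'\}$ be any edge. By (10), resampling $e$ preserves $a_va_{v'}^{-1}$ w.h.p. By (A3), this quantity is w.h.p. a function of $x_{\setminus e}$. By (11) and (A3) again,
$$a_va_{v'}^{-1}\ \text{ is w.h.p. a function of }\ell_{\setminus e}.\tag{12}$$

Apply this to the edges $\{0,e_1\}$ and $\{0,e_2\}$, and write $s=a_{e_1}$, $t=a_{e_2}$. Suppress the dependence on $y$ and on the $a_v$ with $v\notin\{0,e_1,e_2\}$. We obtain functions $F_1,F_2$ with $F_1(t)s=a_0=F_2(s)t$ w.h.p.

By (H), we may regard $s,t$ as independent Haar variables, independent of the suppressed data. Take independent copies $s',t'$. W.h.p. the identity $F_1(t)s=F_2(s)t$ holds at all four pairs. Passing from $(s,t)$ to $(s',t')$ in the two possible orders shows that $s^{-1}s'$ and $t^{-1}t'$ commute w.h.p.

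In a nonabelian compact group, two independent Haar elements commute with probability at most $\frac34$. Indeed, the centre and every proper centralizer have measure at most $\frac12$. So $A$ is abelian.

Write $A$ additively, and put $\sigma(a)=\sum_v(-1)^{|v|}a_v$.

Resample in succession the edges of a spanning tree of $[\![n]\!]$. Up to $O(\varepsilon)$, this fixes $y$ and adds an independent Haar element to the two ends of each edge. The corresponding homomorphism $A^{2^n-1}\to\ker\sigma$ is onto, as one sees by removing leaves.

So, given $(y,\sigma(a))$, the vector $a$ is uniform on its coset of $\ker\sigma$, up to $O(\varepsilon)$. In particular $\sigma(a)\perp a_{\setminus e}\mid y$.

On the other hand, (12) shows that $\sigma(a)$ is w.h.p. a function of $(y,a_{\setminus e})$. By (A3), there is a function $\rho$ such that
$$\sigma(a)=\rho(y)\quad\text{w.h.p.}\tag{13}$$

### Step 6. The exact model

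Equation (13) holds w.h.p. on every cube of the array, in every orientation. The function $\sigma$ is additive and symmetric, and the arrays satisfy $y\sim q$. So $\rho$ satisfies the hypotheses of Proposition 7. Let $\rho'$ be its correction.

Define $\nu$ on $(Y\times A)^{[\![n]\!]}$ as follows. Choose $p\in C^n(Y)$ by Haar measure, and then choose $a$ uniformly subject to $\sigma(a)=\rho'(p)$. By Step 5,
$$\mathcal L((\ell_v)_v)\approx\nu.\tag{14}$$

The measure $\nu$ is deterministic. We check that it is $0$-cubic.

- Condition (S) holds because $\sigma$ and $\rho'$ are invariant under permutations and change sign under a reflection.
- Conditions (E) and (C) hold because, away from the top vertex, the $a_v$ are independent Haar variables, independent of $p$.
- For (I), let $(p^0,a^0)$ and $(p^1,a^1)$ be the two facets. The transition kernel at $(p^t,a^t)$ first draws $p^2$ from the kernel of $Y$ at $p^t$. It then draws $a^2$ uniformly subject to
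$$\sigma(a^2)=\sigma(a^t)-\rho'(p^t,p^2).$$
The two kernels of $Y$ agree by (2). The right side is the same for $t=0$ and $t=1$, by additivity. So (2) holds exactly for $\nu$.

By Proposition 4, $\nu$ belongs to a cubic coupling. Theorem CS gives an $(n-1)$-step compact nilspace $X$, a map $\gamma':Y\times A\to X$ and a kernel $\chi$ from $X$ to $Y\times A$ that describe $\nu$ exactly.

By (11) and (14), the map $\gamma'\circ\ell$ and the kernel $z\mapsto\int\lambda'_t\,d\chi_z(t)$ describe $\mu$ up to $O(\varepsilon)$. This completes the induction. ∎

## 7. Consequences and sharpness

**Proof of Theorem B.** By Proposition 3, $\mu_n$ is $0$-cubic. Apply Theorem A with $\varepsilon=0$.

The measures $M_m(X,\lambda)$, for $m\ge0$, form a cubic coupling. In each of them $q_v=\gamma(\omega_v)$ almost surely. Their $\Omega$-marginals therefore form a cubic coupling that extends the given sequence. ∎

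**Proof of Corollary C.** Parts 1–3 of Lemma 2 do not use (E), and they show that $(x_0,x_{e_n})$ is idempotent. Let $\delta$ be given by Lemma 5. By (S), $\delta$ is w.h.p. constant on the vertices of $x$.

Condition on $\delta(x_0)=t$. By (A1), the quantities (S) and (I) have average $O(\varepsilon)$. So do the quantities (C), since every nonempty down-set contains $0$. The quantity (E) has average $O(\varepsilon)$ by Lemma 5. Apply Theorem A for each $t$. ∎

**Every idempotence axiom in Theorem B is needed.** The axiom for $m=1$ follows from axiom 2, so let $2\le m\le n$.

Take $\Omega=\mathbb T^2$. In the first coordinate use the Haar cube measures of the degree-$(m-1)$ nilspace on $\mathbb T$, whose cubes have zero alternating sum on every $m$-face. In the second coordinate use independent uniform variables. This is a cubic coupling. Interchanging the two coordinates gives another.

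The two couplings agree in dimensions below $m$, and are mutually singular in dimensions at least $m$. Their mixture with weights $t$ and $1-t$, where $0<t<1$, satisfies axioms 1 and 2. It is idempotent in every dimension other than $m$, since above dimension $m$ a facet determines the component.

In dimension $m$, the Markov operator has eigenvalue $t$. An eigenfunction is a nontrivial character of the alternating sum of the first coordinates. So the conclusion of Theorem B fails.

**The linear rate is optimal.** Letting $t\to0$ in this example gives measures for which the least admissible $\varepsilon$ is positive and arbitrarily small. By the converse in Theorem A, their distance from every nilspace model is at least $\varepsilon/C_n$.

**Condition (C) is needed in Theorem A.** Let $\Omega=\mathbb F_2^r$. Choose $(a,h,k)$ uniformly subject to $h\cdot k=0$, and put
$$x=(a,\ a+h,\ a+k,\ a+h+k).$$
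Conditions (S) and (I) hold exactly, and each edge marginal is within $O(2^{-r})$ of uniform product measure.

However, the first three vertices lie in a subset of $\Omega^3$ of density $\frac12+O(2^{-r})$. In every nilspace model these three vertices are independent. So the distance to such models stays bounded away from zero as $r\to\infty$.
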